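# Threshold eigenvalues of the Laplacian with distant perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov proved that every negative eigenvalue of the Laplacian with finitely many distant localized perturbations converges either to an eigenvalue of a one-perturbation operator or to zero. He found asymptotics in the first case. We treat the second case, allowing arbitrary zero-energy resonances and eigenvalues. For every dilating configuration in dimension $n\ge3$, we show that the number of eigenvalues tending to zero is eventually constant, and we classify their decay laws. In every dimension $n\ge2$ we give an exact counting formula, a sharp universal bound and, under a nondegeneracy condition, explicit leading constants. We also sharpen Borisov's remainder in the first case.

## 1. Introduction and results

### 1.1. Setting

Let $B=\{|x|<R\}\subset\mathbb R^n$ and $m\ge2$. Let $\mathfrak l_1,\dots,\mathfrak l_m$ be bounded Hermitian forms on $H^1(B)$ with
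$$\mathfrak l_j[u]\ge-c_0\|\nabla u\|^2_{L^2(B)}-c_1\|u\|^2_{L^2(B)},\qquad 0\le c_0<1.\tag{1}$$
For points $X=(X_1,\dots,X_m)$ put $\ell=\min_{i\ne j}|X_i-X_j|$; throughout, $\ell$ is large. Let $H_j$ and $H_X$ be the self-adjoint operators in $L^2(\mathbb R^n)$ with the forms
$$\|\nabla v\|^2+\mathfrak l_j[v|_B],\qquad \|\nabla v\|^2+\sum_j\mathfrak l_j[v(\cdot+X_j)|_B],\qquad v\in H^1(\mathbb R^n).$$
This class contains the abstract perturbations of [B], whose forms obey the two-sided version of (1). Examples are potentials, metrics, magnetic fields, integral operators and $\delta$-interactions on hypersurfaces.

Let $\lambda_1\le\lambda_2\le\dots$ be the negative eigenvalues of $H_X$, and let $N_0$ be the number of negative eigenvalues of $\bigoplus_jH_j$. Multiplicities are always counted. The first $N_0$ of the $\lambda_i$ converge to the negative eigenvalues of $\bigoplus_j H_j$. We call the remaining ones,
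$$\theta_i=\lambda_{N_0+i},\qquad 1\le i\le N(X),$$
the *threshold eigenvalues*.

A *dilating configuration* is $X=\ell y$, with $y$ fixed and $\min_{i\neq j}|y_i-y_j|=1$. We write $\operatorname{ind}$ for the negative index of a Hermitian form.

### 1.2. Known results

Let $\lambda_*=-\kappa_*^2<0$ be an eigenvalue of $\bigoplus H_j$ of multiplicity $d$, and put $\eta=\ell^{(1-n)/2}e^{-\kappa_*\ell}$. Borisov [B, Theorems 1.1–1.3] showed that the eigenvalues converging to $\lambda_*$ are
$$\lambda_*+\tau_i\big(1+O((\ell\eta)^{1/d})\big),$$
where the $\tau_i$ are the eigenvalues of a $d\times d$ matrix. For threshold eigenvalues, his results give only that $N(X)$ is bounded and that $\theta_i\to0$. Golovina [G] extended the theory of isolated limiting eigenvalues to more general elliptic operators.

The threshold results known to me concern potentials.

- For two nonpositive critical wells in $\mathbb R^3$, Klaus and Simon [KS] proved $\theta_1\sim-s^2\ell^{-2}$, where $s=e^{-s}$. See also Tamura [T], and Klaus [K], who treats $n=1$ as well.
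- For $m$ identical resonant wells in $\mathbb R^3$, Høegh-Krohn and Mebkhout [HM] found the leading coefficients of the eigenvalues of order $\ell^{-2}$ and proved that these eigenvalues are analytic in $1/\ell$.
- For two critical wells in dimensions $n\ge4$, Pinchover obtained upper and lower bounds for the ground state energy; see [P, §8].
- For two identical radial scatterers in $\mathbb R^3$, resonant in the $k$-th partial wave, Zhu and Tan [ZT] derived $2k+1$ levels of order $\ell^{-2k-1}$ by physical arguments.

### 1.3. New results

The main theorem has no hypothesis beyond (1).

**Theorem 1 (classification).** *Let $n\ge3$ and $X=\ell y$. Then $N(\ell y)$ is constant for large $\ell$. Each threshold eigenvalue obeys the following law, with $c>0$ and exponents depending on the eigenvalue.*

| Dimension | Law | Exponents |
|---|---|---|
| $n=3$ | $\theta_i\sim-c\,\ell^{-p}$ | $p\in\frac12\mathbb Z\cup\frac23\mathbb Z$, $p\ge2$ |
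| $n=4$ | $\theta_i\sim-c\,\ell^{-p}(\log\ell)^{-r}$ | $p\in\mathbb Z$, $p\ge2$, $r\in\{0,\frac12,1\}$ |
| $n\ge5$ | $\theta_i\sim-c\,\ell^{-p}$ | $p\in\mathbb Z$, $p\ge n-2$ |

*For odd $n$, each $\theta_i$ is the sum of a convergent Puiseux series in $1/\ell$.*

For $n\ge2$, a *zero-energy state* of $H_j$ is a function $\psi\in H^1_{\rm loc}$ with
$$\int\nabla\psi\cdot\nabla\bar v+\mathfrak l_j[\psi,v]=0\qquad\text{for all }v\in C_c^\infty,$$
which tends to zero at infinity if $n\ge3$, and is bounded near infinity if $n=2$. These states form a finite-dimensional space $\mathcal N_j$. Put $\mathcal N=\bigoplus_j\mathcal N_j$.

In §2.3 we associate with each limiting energy $\lambda_*\le0$ a Hermitian form $W(X)$. It acts on $\ker(\bigoplus H_j-\lambda_*)$ if $\lambda_*<0$, and on $\mathcal N$ if $\lambda_*=0$. When this space lies in $L^2$, let $\tau_1\le\tau_2\le\dots$ be the eigenvalues of $W$ relative to the $L^2$ norm.

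**Theorem 2 (arbitrary configurations).** *The following hold uniformly in $X$ for large $\ell$.*

*(a) Let $\lambda_*<0$ be as in §1.2, and let $\bigoplus H_j$ have $N_*$ eigenvalues below $\lambda_*$. Then $\tau_i=O(\eta)$ and*
$$\lambda_{N_*+i}=\lambda_*+\tau_i\big(1+O(\ell\eta)\big),\qquad 1\le i\le d.$$

*(b) If $n=1$, then $N(X)=0$. If $n\ge2$ and $\lambda_*=0$, then $N(X)=\operatorname{ind}W(X)\le\dim\mathcal N$, and*
$$|\theta_i|\le C(n,m,R)\,\omega_n(\ell),\qquad 
\omega_n(\ell)=\begin{cases}\ell^{-2}/\log\ell,&n=2,4,\\ \ell^{-2},&n=3,\\ \ell^{2-n},&n\ge5.\end{cases}$$

*(c) If $n\ge5$ and $\lambda_*=0$, then $\theta_i=\tau_i\big(1+O(\ell^{4-n})\big)$ for $i\le N(X)$.*

With $W$ in place of Borisov's matrix, (a) removes the $d$-th root from his remainder, and (c) extends his formula to the edge of the essential spectrum.

To state explicit constants we need multipoles. Let $n\geq 2$, and let $g_\kappa$ be the standard fundamental solution of $-\Delta+\kappa^2$, with $g_0=-\frac1{2\pi}\log|x|$ for $n=2$. Put $k_0=1$ if $n=2$ and $k_0=0$ otherwise, and put $\nu_k=n-2+2k$. Outside $\bar B$, a zero-energy state has an expansion
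$$\psi=\psi(\infty)+\sum_{k\ge k_0}P^{(k)}(\partial)g_0,$$
where $P^{(k)}$ is a homogeneous harmonic polynomial of degree $k$. If $\psi(\infty)=0$, the *order* of $\psi$ is the least $k$ with $P^{(k)}\ne0$, or $\infty$ if there is none. That $P^{(k)}$ is the *leading polynomial* of $\psi$. A state of order $k$ lies in $L^2$ exactly when $\nu_k\ge3$.

Decompose
$$\mathcal N_j=\mathcal S_j\oplus\bigoplus_{k_0\le k\le\infty}\mathcal N_j^k$$
as follows.

- $\mathcal S_j$ complements the decaying states. Thus $\dim\mathcal S_j\le1$, and $\mathcal S_j=0$ unless $n=2$.
- $\mathcal N_j^\infty$ consists of the states of order $\infty$.
- For finite $k$, $\mathcal N^k_j$ complements the states of order $>k$ among those of order $\ge k$. We take the $L^2$-orthogonal complement if $\nu_k\ge3$.

Put $\mathcal N^k=\bigoplus_j\mathcal N_j^k$ and $\mathcal S=\bigoplus_j\mathcal S_j$. For $a=(\psi_j)\in\mathcal N^k$ with leading polynomials $P_j$, set
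$$\|a\|^2=\sum_j\|\psi_j\|^2_{L^2}\quad(\nu_k\ge3),\qquad \|a\|^2=\sum_j\|P_j\|_*^2\quad(\nu_k\le2),$$
where $\|P\|_*^2=(2\pi)^{-n}\int_{S^{n-1}}|P|^2$.

Define a Hermitian form $M$ on $\bigoplus_{k<\infty}\mathcal N^k$ as follows. For $\psi\in\mathcal N_i^k$ and $\psi'\in\mathcal N_j^{k'}$ with leading polynomials $P,P'$, put
$$M[\psi,\psi']=-\big(P(\partial)\overline{P'}(-\partial)g_0\big)(y_j-y_i)\quad(i\ne j),\qquad M[\psi,\psi']=0\quad(i=j).\tag{2}$$
Let $M_{<k}$ and $M_{\le k}$ be its restrictions to the indicated orders. If $M_{<k}$ is nondegenerate, let $M^{(k)}$ be its Schur complement in $M_{\le k}$; this is a form on $\mathcal N^k$. The nondegeneracy condition is vacuous for $k=k_0$. Finally, put $\iota=1$ if all $\mathcal S_j\ne0$, and $\iota=0$ otherwise.

**Theorem 3 (explicit constants).** *Let $n\ge2$ and $X=\ell y$, with $\ell$ large.*

*(a) We have $\operatorname{ind}M\le N(X)\le\operatorname{ind}M+\dim\ker M+\iota$.*

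*(b) Suppose $M_{<k}$ is nondegenerate, with index $i_k$. Let $\mu_1\le\dots\le\mu_h$ be the negative eigenvalues of $M^{(k)}$. For $1\le i\le h$,*
$$\theta_{i_k+i}\sim\begin{cases}\mu_i\,\ell^{-(n-2+2k)},&\nu_k\ge3,\\ \mu_i\,\ell^{-2}/\log\ell,&\nu_k=2,\\ -s_i^2\,\ell^{-2},&\nu_k=1.\end{cases}$$
*Here $s_1\ge\dots\ge s_h>0$ are the positive values of $s$ at which $Q(s)$ is singular, repeated according to nullity. The matrix $Q(s)$ is indexed by the $j$ with $\mathcal N_j^0\neq0$. Its entries are $Q_{jj}=s$ and $Q_{ij}=-e^{-s|y_i-y_j|}/|y_i-y_j|$.*

*(c) Let $n=2$, and suppose each $\mathcal N_j$ is spanned by a state $1+P_j(\partial)g_0+O(|x|^{-2})$, with $P_j$ linear. Put*
$$w=-\sum_{i\ne j}\big(P_i(\partial)\overline{P_j}(-\partial)g_0\big)(y_j-y_i).$$
*If $w>0$, then $N(X)=0$. If $w<0$, then $N(X)=1$ and $\log|\theta_1|\sim-4\pi\ell^2/|w|$.*

The case $\nu_k=1$ is the law of [KS, HM], included for completeness.

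**Theorem 4 (sharpness).**

*(a) Let $n\ge2$, $m=2$ and $y_2-y_1=(0,\dots,0,1)$. Let $\mathfrak l_2$ be the image of an arbitrary $\mathfrak l_1$ under $x_n\mapsto-x_n$. Then every $M_{\le k}$ is nondegenerate, and $\operatorname{ind}M^{(k)}=\dim\mathcal N_1^k$. In particular, the rates $\omega_n$ are attained.*

*(b) Each of the following laws occurs for bounded, compactly supported potentials:*

- *$\theta\sim-c\ell^{-8/3}$ and $\theta\sim-c\ell^{-5/2}$, for $n=3$;*
- *$\theta\sim-c\ell^{-3}(\log\ell)^{-1/2}$, for $n=4$;*
- *$\log|\theta|\sim-c\ell^2$, for $n=2$.*

We do not claim a complete list of decay laws for $n=2$.

The tools are classical: a Dirichlet-to-Neumann form of the Birman–Schwinger principle, Schur complements, reflection positivity, and Rellich's idea that reality of the spectrum restricts Puiseux exponents.

## 2. Reduction to a matrix

### 2.1. Eliminating the exterior

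Let $\mathcal K=H^1(B)^m$ and $Jv=(v(\cdot+X_j)|_B)_j$. Elements $f=(f_j)$ of the antidual $\mathcal K'$ are called *sources*. They are tuples of $H^{-1}$ distributions supported in $\bar B$, and $J^*f=\sum_j f_j(\cdot-X_j)$. We identify forms on $\mathcal K$ with operators $\mathcal K\to\mathcal K'$, and forms on $\mathcal K'$ with operators $\mathcal K'\to\mathcal K$.

For $\kappa\ge0$ put
$$E_\kappa[u]=\inf\{\|\nabla v\|^2+\kappa^2\|v\|^2:\ v\in H^1(\mathbb R^n),\ Jv=u\},\qquad T_\kappa=E_\kappa+\bigoplus_j\mathfrak l_j.$$
A superscript $\infty$ denotes the direct sum of the corresponding one-ball objects.

By (1), $T_\kappa[u]\ge(1-c_0)\|\nabla u\|^2-c_1\|u\|^2_{L^2}$. The embedding $H^1(B)\subset L^2(B)$ is compact, so the operator representing $T_\kappa$ in $\mathcal K$ has essential spectrum in $[1-c_0,\infty)$. The same holds for $T_\kappa^\infty$.

For $\kappa>0$, split $H^1(\mathbb R^n)$ into $\ker J$ and its orthogonal complement with respect to $\|\nabla v\|^2+\kappa^2\|v\|^2$. The form of $H_X+\kappa^2$ becomes the direct sum of a positive form and $T_\kappa$. Hence
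$$\#\{i:\lambda_i<-\kappa^2\}=\operatorname{ind}T_\kappa,\qquad \dim\ker(H_X+\kappa^2)=\dim\ker T_\kappa.\tag{3}$$
Since $T_\kappa\downarrow T_0$ pointwise as $\kappa\downarrow0$, the first identity also holds at $\kappa=0$. Likewise $\operatorname{ind}T_0^\infty=N_0$.

The minimizers defining $E_\kappa$ are the functions $g_\kappa*J^*f$. Therefore
$$E_\kappa=G_\kappa^{-1},\qquad G_\kappa f=J(g_\kappa*J^*f).$$
For $n\ge3$ this remains true at $\kappa=0$, by working in $\dot H^1$. Expanding the square gives, for all $u$ and $f$,
$$E_\kappa[u]=2\operatorname{Re}\langle f,u\rangle-G_\kappa[f]+E_\kappa[u-G_\kappa f].\tag{4}$$

Write $G_\kappa=G_\kappa^\infty+\Gamma_\kappa$. The operator $\Gamma_\kappa$ is off-diagonal, with the smooth kernels $g_\kappa(X_i-X_j+x-x')$. The heat kernel formula $g_\kappa=\int_0^\infty e^{-\kappa^2t}(4\pi t)^{-n/2}e^{-|x|^2/4t}dt$ gives, uniformly in $\kappa$,
$$\begin{aligned}|\partial^\alpha g_\kappa(x)|&\le C|x|^{2-n-|\alpha|}&&(n+|\alpha|>2),\\ |\partial^\alpha(g_0-g_\kappa)(x)|&\le C\kappa^2|x|^{4-n-|\alpha|}&&(n\ge5).\end{aligned}\tag{5}$$

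### 2.2. Small energies

Let $n\ge2$ and put $S_\kappa=G_0-G_\kappa$. When $n=2$, we apply $G_0$, $\Gamma_0$ and $S_\kappa$ only to *neutral* sources, meaning that $\hat f_j(0)=0$ for every $j$. By Plancherel's theorem,
$$S_\kappa[f]=\int\frac{\kappa^2\,\big|\sum_je^{-iX_j\cdot\xi}\hat f_j(\xi)\big|^2}{|\xi|^2(|\xi|^2+\kappa^2)}\frac{d\xi}{(2\pi)^n}.\tag{6}$$
Put $\sigma(\kappa)=\kappa$ for $n=3$, $\sigma(\kappa)=\kappa^2\log(1/\kappa)$ for $n=2,4$, and $\sigma(\kappa)=\kappa^2$ for $n\ge5$. For $\kappa\le\frac12$,
$$c\kappa^2\sum_j\|f_j\|^2_{H^{-2}}\le S_\kappa[f]\le C\sigma(\kappa)\|f\|^2.\tag{7}$$
The upper bound follows from $|\hat f_j(\xi)|\le C|\xi|^{k_0}\|f\|$ on $|\xi|\le1$. The lower bound follows from $S_\kappa[f]\ge\kappa^2\|J^*f\|^2_{H^{-2}}$ by cutting off near each ball.

For $u\in\mathcal K$, let $\tilde u_j$ be the harmonic extension of $u_j$ to the exterior of $B$, decaying if $n\ge3$ and bounded at infinity if $n=2$. Dirichlet's principle gives $E_0^\infty[u]=\sum\|\nabla\tilde u_j\|^2$; for $n=2$ this uses the cutoff in Lemma 5 below. The source $f=E_0^\infty u$ is $(-\Delta\tilde u_j)_j$, and it is neutral if $n=2$. Moreover,
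$$\tilde u_j=\tilde u_j(\infty)+g_0*f_j,\qquad\langle f,u\rangle=G_0^\infty[f]=E_0^\infty[u].$$
For this $f$, identity (4) reads
$$E_\kappa[u]=E_0^\infty[u]+(S_\kappa-\Gamma_0)[f]+E_\kappa[u-G_\kappa f].\tag{8}$$
Note also that $S_\kappa-\Gamma_0=S_\kappa^\infty-\Gamma_\kappa$.

**Lemma 5.** *Let $\kappa_*>0$, or let $\kappa_*=0$ and $n\ge2$. Then $\|E_\kappa-E^\infty_{\kappa_*}\|\to0$ as $\kappa\to\kappa_*$ and $\ell\to\infty$. If $n=2$ and $\kappa=O(1/\ell)$, then $\|E_\kappa-E_0^\infty\|=O(1/\log\ell)$.*

*Proof.* If $\kappa_*>0$, then $G_\kappa\to G^\infty_{\kappa_*}$ in norm because $g_\kappa$ decays exponentially. If $\kappa_*=0$ and $n\ge3$, the same follows from (5) and (7). In both cases the limit is invertible.

Let $n=2$ and $\kappa_*=0$. By (8), (5) and neutrality, $E_\kappa[u]\ge E_0^\infty[u]-C\ell^{-2}\|u\|^2$.

For the upper bound put $\rho=\min(\ell/2,1/\kappa)$. Let $\chi=1$ for $|x|\le2R$, let $\chi=\log(\rho/|x|)/\log(\rho/2R)$ for $2R\le|x|\le\rho$, and let $\chi=0$ elsewhere. For $|x|\ge2R$ we have $|\tilde u_j|\le C\|u\|$ and $|\nabla\tilde u_j|\le C|x|^{-2}\|u\|$. The trial function $\sum_j(\chi\tilde u_j)(\cdot-X_j)$ therefore gives $E_\kappa[u]\le E_0^\infty[u]+C\|u\|^2/\log\rho$. ∎

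### 2.3. The effective matrix

Fix $\kappa_*$ as in Lemma 5. Put $\mathcal N_*=\ker T^\infty_{\kappa_*}$ and $N_*=\operatorname{ind}T^\infty_{\kappa_*}$. Restriction to $B$ identifies $\mathcal N_*$ with $\ker(\bigoplus H_j+\kappa_*^2)$ if $\kappa_*>0$, and with $\mathcal N$ if $\kappa_*=0$. We write $|a|$ for a fixed norm on this finite-dimensional space.

Let $\kappa$ be near $\kappa_*$ and $\ell$ large. By Lemma 5, the restriction $T_\kappa^\perp$ of the form $T_\kappa$ to $\mathcal N_*^\perp$ has a uniformly bounded inverse and index $N_*$. Its Schur complement is
$$F_\kappa[a]=T_\kappa[u]-(T_\kappa^\perp)^{-1}\big[(T_\kappa u)|_{\mathcal N_*^\perp}\big],\qquad a\in\mathcal N_*.\tag{9}$$
Here $u$ is any element of $a+\mathcal N_*^\perp$; the value does not depend on the choice. We define
$$W(X)=F_{\kappa_*}.$$
If $\kappa_*>0$ or $n\ge3$, expanding the inverses expresses $W$ as a convergent series in $\Gamma_{\kappa_*}$, and $W=O(\|\Gamma_{\kappa_*}\|)$.

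By (3) and additivity of inertia under Schur complements,
$$\#\{i:\lambda_i<-\kappa^2\}=N_*+\operatorname{ind}F_\kappa.\tag{10}$$
For $\kappa>0$ the nullities agree as well. Thus, for any inner product on $\mathcal N_*$,
$$\lambda_{N_*+i}=-\kappa^2\iff\text{the $i$-th eigenvalue of $F_\kappa$ is }0.\tag{11}$$

In (9), choose $u=u_a$ such that $T_{\kappa_*}u_a$ vanishes on $\mathcal N_*^\perp$. The form $D=E_\kappa-E_{\kappa_*}$ is semidefinite, so $\|Du\|^2\le\|D\|\,|D[u]|$. Consequently
$$F_\kappa[a]=W[a]+\big(1+O(\|D\|)\big)D[u_a].\tag{12}$$
The error in (12) is relative. This lets us treat arbitrarily small eigenvalues of $W$.

## 3. Proof of Theorem 2

**(a)** For $|\kappa-\kappa_*|\le1/\ell$, the large-distance asymptotics of $g_\kappa$ give $\|\Gamma_\kappa\|=O(\eta)$ and $\|\partial_\kappa\Gamma_\kappa\|=O(\ell\eta)$. Hence $W=O(\eta)$ and $u_a=a+O(\eta|a|)$.

Differentiating $E=G^{-1}$ gives $\partial_{\kappa^2}E=EJ(-\Delta+\kappa^2)^{-2}J^*E$. For the decoupled problem at $\kappa_*$, this form takes the value $\|a\|^2_{L^2}$ on $a\in\mathcal N_*$. The derivative for the coupled problem at $\kappa$ differs from it by $O(\ell\eta+|\kappa-\kappa_*|)$ in norm.

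By (12) and the min-max principle, the $i$-th eigenvalue of $F_\kappa$ is therefore
$$\tau_i+(\kappa^2-\kappa_*^2)\big(1+O(\ell\eta+|\kappa-\kappa_*|)\big).$$
It is continuous in $\kappa$, so it vanishes at some $\kappa=\kappa_*+O(\eta)$. Now (11) gives (a).

**(b)** If $n=1$, then $E_0[u]\ge\sum\|u_j'\|^2_{L^2(B)}=E_0^\infty[u]$. So $\operatorname{ind}T_0\le N_0$, and $N(X)=0$.

Let $n\ge2$. The counting formula is (10) at $\kappa=\kappa_*=0$.

To prove the bound, let $f$ be a source, neutral if $n=2$. On $|\xi|\le1$ write
$$\hat f_j(\xi)=P_j(i\xi)+O\big(|\xi|^{k_0+1}\|f_j\|_{H^{-2}}\big),\tag{13}$$
with $P_j$ homogeneous of degree $k_0$. Inserting this in the one-ball version of (6) gives
$$S_\kappa^\infty[f]\ge\sum_j\big(c\sigma(\kappa)\|P_j\|_*^2-C\kappa^2\|f_j\|^2_{H^{-2}}\big).$$
Combining it with the lower bound in (7), we get
$$S_\kappa^\infty[f]\ge c\sum_j\big(\sigma(\kappa)\|P_j\|_*^2+\kappa^2\|f_j\|_{H^{-2}}^2\big).$$
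On the other hand, put $\nu=\nu_{k_0}$. Taylor expansion of the kernel of $\Gamma_\kappa$ and (5) give
$$|\Gamma_\kappa[f]|\le C\sum_j\big(\ell^{-\nu}\|P_j\|_*^2+\ell^{-\nu-1}\|f_j\|^2_{H^{-2}}\big).$$
All these constants depend only on $n,m,R$.

Take $\kappa^2=K\omega_n(\ell)$ with $K\ge1$. For large $\ell$ we have $\sigma(\kappa)\ge\frac12\sqrt K\,\ell^{-\nu}$ and $\kappa^2\ge K\ell^{-\nu-1}$. Thus $S_\kappa^\infty\ge\Gamma_\kappa$ for a suitable $K=K(n,m,R)$. By (8), $T_\kappa\ge T_0^\infty$, so $\operatorname{ind}T_\kappa\le N_0$. Hence $\theta_i\ge-\kappa^2$.

**(c)** We first derive a formula valid for all $n\ge3$. For $a\in\mathcal N$ put $f_a=E_0^\infty a$ and $\phi_a=E_0u_a$. By (4),
$$D[u_a]=S_\kappa[\phi_a]+E_\kappa[S_\kappa\phi_a].$$
Since $\|S_\kappa\phi\|^2\le\|S_\kappa\|S_\kappa[\phi]$, it follows from (12), (7) and (5) that
$$F_\kappa[a]=W[a]+\big(1+O(\sigma(\kappa))\big)S_\kappa[\phi_a],\qquad\phi_a=f_a+O(\ell^{2-n}|a|).\tag{14}$$

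Now let $n\ge5$ and $\kappa^2=|\theta_i|$, which is $O(\ell^{2-n})$ by (b). The off-diagonal part of $S_\kappa$ is $O(\kappa^2\ell^{4-n})$ by (5). For the diagonal part,
$$\|a\|_{L^2}^2-\kappa^{-2}S_\kappa^\infty[f_a]=\sum_j\int\frac{\kappa^2|\hat f_{a,j}|^2}{|\xi|^4(|\xi|^2+\kappa^2)}\frac{d\xi}{(2\pi)^n}.$$
This is $O(\kappa)|a|^2$ for $n=5$, and $O(\kappa^2\log(1/\kappa))|a|^2$ for $n\ge6$. Both are $O(\ell^{4-n})|a|^2$. Therefore
$$F_\kappa[a]=W[a]+\kappa^2\big(1+O(\ell^{4-n})\big)\|a\|_{L^2}^2,$$
and (11) gives (c). ∎

## 4. The form $S_\kappa$ on zero-energy states

From now on $n\ge2$, $\kappa_*=0$, $X=\ell y$ and $f_a=E_0^\infty a$. We restrict to $0<\kappa\le C/\ell$, with $C$ arbitrary but fixed. By Theorem 2(b), this range covers all threshold eigenvalues. All error terms are uniform in it.

Let $\mathcal D=\bigoplus_{k\le\infty}\mathcal N^k$ be the space of decaying states. Write $a\in\mathcal D$ as $a'+a''$, where $a''$ collects the components with $\nu_k\ge3$. Then $a'\in\mathcal N^{k_0}$, and $a'=0$ if $n\ge5$. Let $P_j$ be the leading polynomials of $a'$.

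**Lemma 6.** *We have $S_\kappa[f_{a''}]=(1+o(1))\kappa^2\|a''\|^2_{L^2}$.*

*If $n=2,4$, then $S_\kappa[f_{a'},f_{a''}]=O(\kappa^2|a'||a''|)$ and*
$$S_\kappa[f_{a'}]=\kappa^2\Big(\log\ell\,\sum_j\|P_j\|_*^2+\log\frac1{\kappa\ell}\,\Big\|\sum_jP_j\Big\|_*^2+O(|a'|^2)\Big).$$

*If $n=3$, so that the $P_j=q_j$ are constants, then $S_\kappa[f_{a'},f_{a''}]=O(\kappa^2\log(1/\kappa)|a'||a''|)$ and*
$$S_\kappa[f_{a'}]=\sum_{i,j}q_i\bar q_j\frac{1-e^{-\kappa\ell|y_i-y_j|}}{4\pi\ell|y_i-y_j|}+O\big(\kappa^2\log(1/\kappa)|a'|^2\big).$$
*For $i=j$ the fraction means $\kappa/4\pi$.*

*Proof.* For $a''=(\psi_j)$ we have $\hat f_j=|\xi|^2\hat\psi_j$ with $\hat\psi_j\in L^2$. The first claim follows from (6), dominated convergence and the Riemann–Lebesgue lemma.

In the other claims, the region $|\xi|>1$ contributes $O(\kappa^2)$. On $|\xi|\le1$ use (13), whose polynomial term vanishes for $a''$. Every term containing a remainder is bounded by a multiple of
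$$\kappa^2\int_{|\xi|<1}\frac{|\xi|^{2k_0-1}}{|\xi|^2+\kappa^2}\,d\xi.$$
This is $O(\kappa^2)$ for $n=2,4$, and $O(\kappa^2\log(1/\kappa))$ for $n=3$.

For $n=3$, the main terms are $q_i\bar q_j(g_0-g_\kappa)(X_i-X_j)$, up to $O(\kappa^2)$.

For $n=2,4$, the main terms are
$$\frac{\kappa^2}{(2\pi)^n}\int_0^1\frac{t\,dt}{t^2+\kappa^2}\int_{S^{n-1}}P_i\overline{P_j}\,e^{it\ell\,\omega\cdot(y_j-y_i)}\,d\omega.$$
For $i=j$, the radial integral is $\log(1/\kappa)+O(1)$. For $i\ne j$, the spherical integral is $O((t\ell)^{-1/2})$ by stationary phase, so the range $t>1/\ell$ contributes $O(\kappa^2)$. On $t<1/\ell$, replacing the exponential by $1$ costs $O(\kappa^2)$, and the radial integral is $\log(1/(\kappa\ell))+O(1)$. Summing over $i,j$ finishes the proof. ∎

## 5. Proof of Theorem 1

Put $\varepsilon=1/\ell$ and $\kappa=s\varepsilon$. The kernels of $\Gamma_\kappa$ are
$$\varepsilon^{n-2}g_s\big(y_i-y_j+\varepsilon(x-x')\big).\tag{15}$$
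Taking $s=0$, we see that $W$ is analytic in $\varepsilon$ near $0$ and is $O(\varepsilon^{n-2})$. It is Hermitian for $\varepsilon>0$, hence for all small real $\varepsilon$.

By Rellich's theorem [Ka, Ch. II, §6], the eigenvalues of an analytic Hermitian matrix family can be labelled analytically. So, relative to any fixed inner product, each ordered eigenvalue $\tau_i$ of $W$ either vanishes for all small $\varepsilon>0$ or satisfies
$$\tau_i\sim\pm c\,\varepsilon^p,\qquad c>0,\quad p\in\mathbb Z,\quad p\ge n-2.\tag{16}$$
Thus $N(\ell y)=\operatorname{ind}W$ is eventually constant. For $n\ge5$, the stated law follows from Theorem 2(c).

### 5.1. Odd dimensions

For odd $n\ge3$, the cut-off free resolvent is entire in $\kappa$ as a map $L^2\to H^2$ [DZ, §3.1]. By duality and interpolation, it is also entire as a map $H^{-1}\to H^1$. So $G^\infty_{s\varepsilon}$ is holomorphic in $(s,\varepsilon)$.

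The kernels (15) are holomorphic too, because $g_s(x)$ equals $|x|^{2-n}e^{-s|x|}$ times a polynomial in $s|x|$. At $\varepsilon=0$ we have $G=G_0^\infty$ for every $s$.

Hence, for every $s_0$, the function $\det F_{s\varepsilon}$ is holomorphic on $\{|s|<s_0,\ |\varepsilon|<\varepsilon_0(s_0)\}$. It is not identically zero, by (11) and the finiteness of the negative spectrum. Dividing by a power of $\varepsilon$, we obtain a holomorphic function $\Phi(s,\varepsilon)$ with $\Phi(\cdot,0)\not\equiv0$.

The function $s_i(\varepsilon)=\ell\sqrt{-\theta_i}$ is bounded by Theorem 2(b). It is continuous by (10), (11) and the continuity of $F$, and it is a root of $\Phi(\cdot,\varepsilon)$. Its set of limit points as $\varepsilon\downarrow0$ is connected and lies in the discrete zero set of $\Phi(\cdot,0)$. So $s_i$ has a limit.

By the Weierstrass preparation theorem and Puiseux's theorem, the roots near this limit form finitely many convergent Puiseux series. Distinct series do not meet for small $\varepsilon>0$, so $s_i$ is one of them. This proves the last assertion of Theorem 1.

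It remains to restrict the exponent for $n=3$. If $s_i(0)>0$, then $p=2$. Otherwise $s_i\sim c\,\varepsilon^{\alpha/\beta}$, with $c>0$ and coprime positive integers $\alpha,\beta$. The conjugates of this Puiseux series are also roots, and one of them satisfies $s\sim c\,e^{2\pi i/\beta}\varepsilon^{\alpha/\beta}$.

Suppose $\beta\ge5$. For small $\varepsilon>0$, the number $\kappa=s\varepsilon$ then lies in the open first quadrant. Since $\det F_\kappa=0$, there is $u\neq0$ with $T_\kappa u=0$. The function
$$v=(-\Delta+\kappa^2)^{-1}J^*G_\kappa^{-1}u\in H^1(\mathbb R^n)$$
satisfies $Jv=u$ and $(H_X+\kappa^2)v=J^*T_\kappa u=0$. So $H_X$ has a nonreal eigenvalue, which is impossible.

Hence $\beta\le4$, and $p=2+2\alpha/\beta\in\frac12\mathbb Z\cup\frac23\mathbb Z$.

### 5.2. Dimension four

**Lemma 7.** *Let $A(\varepsilon,t)$ be a matrix function, analytic near $(0,0)$ and Hermitian for real arguments. Along $\varepsilon=e^{-1/t^2}$, $t\downarrow0$, each ordered eigenvalue is either eventually zero or asymptotic to $c\,\varepsilon^pt^q$, with $c\ne0$ and $p,q\in\mathbb Z$.*

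*Proof.* Let $\sum_k a_k(\varepsilon,t)z^k$ be the characteristic polynomial, omitting coefficients that vanish identically. Let $\alpha_k\varepsilon^{u_k}t^{v_k}$ be the Taylor monomial of $a_k$ with lexicographically least exponent. On our curve $\varepsilon$ is smaller than every power of $t$. So, for all choices of signs,
$$a_k(\pm\varepsilon,\pm t)\sim\alpha_k(\pm\varepsilon)^{u_k}(\pm t)^{v_k}.$$

Form the Newton polygon of the points $(k;u_k,v_k)$, using the lexicographic order on $\mathbb Q^2$. An edge corresponds to a pair $(p,q)\in\mathbb Q^2$ for which $(u_k+kp,\,v_k+kq)$ attains its minimum on a set $I$ of at least two indices.

Substitute $z=\varepsilon^pt^q\zeta$ and divide by the minimal monomial. The polynomial then converges to $\sum_{k\in I}\alpha_k\zeta^k$. By Hurwitz's theorem, each nonzero root $c$ of this limit yields an eigenvalue $\sim c\,\varepsilon^pt^q$. In particular, $c$ is real. Adding the horizontal lengths of the edges shows that all nonzero eigenvalues arise in this way.

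Repeat the argument for the Hermitian matrix $A(-\varepsilon,t)$. Since $u_k+kp$ is constant on $I$, the nonzero roots of the new limit polynomial are the numbers $e^{i\pi p}c$. These must also be real, so $p\in\mathbb Z$. Using $A(\varepsilon,-t)$ gives $q\in\mathbb Z$. ∎

Let $n=4$ and $\kappa^2=-\theta_i$. By (14), (7) and (11),
$$c\kappa^2\le|\tau_i|\le C\kappa^2\log(1/\kappa).\tag{17}$$
With $p$ from (16), this gives $\log(1/\kappa)\sim\frac p2\log\ell$. In particular, $S_\kappa[\phi_a-f_a]=o(\kappa^2)|a|^2$ by (7). Lemma 6 and (14) now give
$$F_\kappa[a]=W[a]+(1+o(1))\,\kappa^2\big(Y[a']\log\ell+\|a''\|_{L^2}^2\big),$$
where
$$Y[a']=\sum_j\|P_j\|_*^2+\Big(\frac p2-1\Big)\Big\|\sum_jP_j\Big\|_*^2.$$
The form $Y$ is positive definite, because $p\ge2$.

Put $t=(\log\ell)^{-1/2}$. By (11), $\theta_i$ is asymptotic to the $i$-th eigenvalue of the form $a\mapsto W[ta'+a'']$ relative to the fixed inner product $Y[a']+\|a''\|_{L^2}^2$. This form is analytic in $(\varepsilon,t)$. Lemma 7 gives $\theta_i\sim-c\,\varepsilon^{p'}t^q$ with integers $p',q$. Finally, (17) forces $p'=p$ and $0\le q\le2$. This completes the proof of Theorem 1. ∎

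## 6. Proof of Theorem 3

For $a=\sum_ka_k\in\mathcal D$ with $a_k\in\mathcal N^k$, put $\tilde a=\sum_{k<\infty}\ell^{-\nu_k/2}a_k$. Let $\delta=1/\ell$ if $n\ge3$, and $\delta=1/\log\ell$ if $n=2$.

**Lemma 8.** *Fix $A>0$. For large $\ell$ there is a Hermitian form $\tilde F_\kappa$ on $\mathcal D$ with*
$$\tilde F_\kappa[a]=M[\tilde a]+O(\delta)|\tilde a|^2+(1+o(1))S_\kappa[f_a]\tag{18}$$
*and $0\le\operatorname{ind}F_\kappa-\operatorname{ind}\tilde F_\kappa\le\iota$. The two indices are equal if $\kappa\ge\ell^{-A}$. For $n\ge3$ one can take $\tilde F_\kappa=F_\kappa$.*

*Proof.* For $a=(\psi_j)\in\mathcal N$, let $\gamma(a)=(\psi_j(\infty))_j\in\mathbb C^m\subset\mathcal K$. Put
$$r_a=a-G_\kappa f_a=\gamma(a)-\Gamma_0f_a+S_\kappa f_a.$$
Since $T_0^\infty a=0$, we have $T_\kappa a=E_\kappa a-f_a=E_\kappa r_a$. Use (9) with $u=a$, together with (8), and polarize:
$$F_\kappa[a,b]=(S_\kappa-\Gamma_0)[f_a,f_b]+E_\kappa[r_a,r_b]+O\big(\|E_\kappa r_a\|\,\|E_\kappa r_b\|\big).\tag{19}$$

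Let $\psi\in\mathcal N_i^k$ and $j\ne i$. The function $\psi(\cdot+X_j-X_i)$ is harmonic near $\bar B$. Its derivatives of order $h$ there are $O(\ell^{2-n-k-h})$, and it vanishes there if $k=\infty$.

The source of a state of order $k'$ annihilates harmonic polynomials of degree $<k'$. On homogeneous harmonic polynomials of degree $k'$, it acts as $P'(\partial)$ applied to the Dirac mass at $0$, where $P'$ is the leading polynomial. Taylor expansion and (2) therefore give, for $a\in\mathcal D$,
$$-\Gamma_0[f_a]=M[\tilde a]+O(\ell^{-1})|\tilde a|^2,\qquad\|\Gamma_0f_a\|\le C\ell^{1-n/2}|\tilde a|.\tag{20}$$

For $n\ge3$ we also have $\|S_\kappa f_a\|^2\le C\sigma(\kappa)S_\kappa[f_a]$. So (19) and (20) prove the lemma in this case.

Now let $n=2$. The operator $E_0^\infty$ annihilates $\mathbb C^m$, so Lemma 5 gives
$$\|E_\kappa\gamma\|\le C\delta|\gamma|\qquad(\gamma\in\mathbb C^m).$$
For neutral $f$, put $v=(g_0-g_\kappa)*J^*f$, so that $S_\kappa f=Jv$. Integrating $|\hat v|$ and $|\xi||\hat v|$ gives
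$$\|v\|_\infty\le C\kappa\|f\|,\qquad\|\nabla v\|_\infty\le C\kappa^2\log(1/\kappa)\|f\|.$$

For $a\in\mathcal D$ put $\rho(a)=|\tilde a|+\kappa|a|$. By the preceding estimates, $r_a$ is a vector of constants of size $O(\rho(a))$, plus a remainder $O(\rho(a)\ell^{-1}\log\ell)$. Hence
$$\|r_a\|\le C\rho(a),\qquad\|E_\kappa r_a\|\le C\delta\rho(a).$$
Also $\kappa^2|a|^2\le CS_\kappa[f_a]$ by (7). So the restriction of $F_\kappa$ to $\mathcal D$ satisfies (18).

For $b\in\mathcal S$ we have $r_b=\gamma(b)+O(|b|/\ell)$. Thus (19) gives
$$F_\kappa[b]=E_\kappa[\gamma(b)]+O(\delta^2|b|^2),\qquad F_\kappa[a,b]=O(\delta\rho(a)|b|).\tag{21}$$

To bound $E_\kappa[\gamma]$ from below, fix $\varphi\in C_c^\infty(B)$ with $\int\varphi=1$, and let $\phi=(\alpha_j\varphi)_j$. For bounded $\kappa|x|$ we have $g_\kappa(x)=\frac1{2\pi}\log\frac1{\kappa|x|}+O(1)$. Hence
$$G_\kappa[\phi]\le C\Big(|\alpha|^2\log\ell+\Big|\sum_j\alpha_j\Big|^2\log(1/\kappa)\Big).$$
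By (4), $E_\kappa[\gamma]\ge|\langle\phi,\gamma\rangle|^2/G_\kappa[\phi]$. We obtain $E_\kappa[\gamma]\ge c\delta|\gamma|^2$ in two cases:

- if $\kappa\ge\ell^{-A}$, by taking $\alpha=\gamma$;
- if $\gamma_j=0$ for some $j$, by taking $\alpha_i=\gamma_i$ for $i\ne j$ and $\alpha_j=-\sum_i\gamma_i$.

Put $\mathcal S'=\mathcal S$ if $\iota=0$ or $\kappa\ge\ell^{-A}$. Otherwise put $\mathcal S'=\bigoplus_{j\ge2}\mathcal S_j$. By (21),
$$F_\kappa[b]\ge c\delta|b|^2\qquad(b\in\mathcal S').\tag{22}$$
Let $\tilde F_\kappa$ be the Schur complement of this positive block in $F_\kappa|_{\mathcal D\oplus\mathcal S'}$. By (21) and (22), it differs from $F_\kappa|_{\mathcal D}$ by $O(\delta\rho(a)^2)$, so it satisfies (18). The index statements follow because $\mathcal D\oplus\mathcal S'$ has codimension at most $\iota$ in $\mathcal N$, and codimension $0$ when $\kappa\ge\ell^{-A}$. ∎

**Proof of (a).** By (18), $\tilde F_\kappa[a]\ge M[\tilde a]-C\delta|\tilde a|^2$. Hence $\operatorname{ind}\tilde F_\kappa\le\operatorname{ind}M+\dim\ker M$.

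For fixed large $\ell$, we have $S_\kappa[f_a]\to0$ as $\kappa\downarrow0$. Hence $\operatorname{ind}\tilde F_\kappa\ge\operatorname{ind}M$ for small $\kappa$. Now use (10).

**Proof of (b).** We use the following consequence of (10) and Lemma 8.

> Suppose $\kappa=\kappa(\ell)\ge\ell^{-A}$, and suppose that $\tilde F_\kappa$ converges to a nondegenerate form after an invertible, $\ell$-dependent change of variables. Then $\#\{i:\theta_i<-\kappa^2\}$ eventually equals the index of the limit.

*Case $\nu_k\ge3$.* Fix $z>0$, and take
$$\kappa^2=z\ell^{-\nu_k},\qquad a=\sum_{k'<k}\ell^{\nu_{k'}/2}b_{k'}+\ell^{\nu_k/2}b_{\ge k}.$$
Then $\tilde a\to b_{\le k}$.

On a summand with $k'<k$, the form $S_\kappa$ is $O(\ell^{\nu_{k'}}\sigma(\kappa))$ if $k'=k_0$, and $O(\ell^{\nu_{k'}}\kappa^2)$ otherwise. Both tend to zero. By the Cauchy–Schwarz inequality, so do the cross terms involving these summands. By Lemma 6, the limit form is
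$$M[b_{\le k}]+z\|b_k\|^2+z\|b_{>k}\|_{L^2}^2.\tag{23}$$
If $-z$ is not an eigenvalue of $M^{(k)}$, this form is nondegenerate, with index $i_k+\#\{i:\mu_i<-z\}$. Taking $z$ on either side of $|\mu_i|$ proves the claim.

*Case $\nu_k=2$.* Here $k=k_0$. Take
$$\kappa^2=z\ell^{-2}/\log\ell,\qquad a=\ell b_k+\ell\sqrt{\log\ell}\;b_{>k}.$$
Then $\tilde a\to b_k$ and $\log(1/(\kappa\ell))=o(\log\ell)$. Lemma 6 again gives the limit (23).

*Case $\nu_k=1$.* Here $n=3$ and $k=0$. Take $\kappa=s/\ell$ and $a=\ell^{1/2}b_0+\ell b_{>0}$. The limit is
$$\tfrac1{4\pi}Q(s)[q]+s^2\|b_{>0}\|_{L^2}^2,$$
where $q$ is the vector of leading coefficients of $b_0$.

For $s>0$, the matrix $Q'(s)=(e^{-s|y_i-y_j|})$ is positive definite, since $e^{-s|x|}$ has a positive Fourier transform. Moreover, $\operatorname{ind}Q(0)=h$, and $Q(s)>0$ for large $s$. So there are exactly $h$ positive singular points $s_i$, and $\operatorname{ind}Q(s)=\#\{i:s_i>s\}$. The claim follows.

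**Proof of (c).** Put $\Lambda=\log(1/\kappa)$. We work uniformly in $\Lambda\ge c'\ell^2$, where $c'>0$ is arbitrary but fixed. All terms containing $S_\kappa$ are then exponentially small.

Let $\mathbf 1=(1,\dots,1)$ and $\phi=(\varphi,0,\dots,0)$. Then
$$G_\kappa\phi=\frac{\Lambda}{2\pi}\mathbf 1+O(\log\ell)\quad\text{in }\mathcal K.$$
Applying $E_\kappa$ gives $\|E_\kappa\mathbf 1\|=O(\Lambda^{-1}\log\ell)$. Pairing the displayed identity with $E_\kappa\mathbf 1$ then gives $E_\kappa[\mathbf 1]=(2\pi+o(1))/\Lambda$.

For $b\in\mathcal S=\mathcal N$ we have $r_b=\gamma(b)+\gamma'(b)+O(\ell^{-2}|b|)$, where $\gamma':\mathcal S\to\mathbb C^m$ is linear with norm $O(1/\ell)$. Choose $b_0$ with $\gamma(b_0)+\gamma'(b_0)=\mathbf 1$. Then
$$-\Gamma_0[f_{b_0}]=w\ell^{-2}+O(\ell^{-3}),\qquad\|E_\kappa r_{b_0}\|=O(\ell^{-2}\log\ell).$$
By (19),
$$F_\kappa[b_0]=w\ell^{-2}+2\pi/\Lambda+o(\ell^{-2}),\qquad F_\kappa[b_0,b]=O(\ell^{-2}\log\ell)\,|b|.$$
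We have $\mathcal N=\mathbb Cb_0\oplus\mathcal S'$. Eliminating the positive block (22) changes $F_\kappa[b_0]$ by $O(\ell^{-4}\log^3\ell)$. So $\operatorname{ind}F_\kappa$ is $1$ or $0$ according as
$$w+2\pi\ell^2/\Lambda+o(1)$$
is negative or positive. Together with (10), this proves (c). ∎

## 7. Proof of Theorem 4

**(a)** Let $\vartheta$ denote the reflection, and take $\mathcal N_2^k=\vartheta\mathcal N_1^k$. For $x_n>0$,
$$g_0(x)=(2\pi)^{1-n}\int_{\mathbb R^{n-1}}e^{i\zeta\cdot x'-|\zeta|x_n}\frac{d\zeta}{2|\zeta|}.$$
For $n=2$ this holds after one differentiation, which suffices because $k_0=1$.

Inserting this formula in (2) gives $M[(a,\vartheta b)]=-2\operatorname{Re}Z[a,b]$, where $Z$ is the Hermitian form
$$Z[a]=(2\pi)^{1-n}\int|P_a(i\zeta,-|\zeta|)|^2e^{-|\zeta|}\frac{d\zeta}{2|\zeta|}.$$
Here $P_a$ is the sum of the leading polynomials of the components of $a\in\bigoplus_{k<\infty}\mathcal N_1^k$.

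If $Z[a]=0$, then $P_a(\partial)g_0$ vanishes on a half-space. By analyticity it vanishes on $\mathbb R^n\setminus\{0\}$, so $a=0$. Thus $Z$ is positive definite.

It follows that $M_{\le k}$ is nondegenerate, with index $\sum_{k'\le k}\dim\mathcal N_1^{k'}$. Additivity of inertia gives $\operatorname{ind}M^{(k)}=\dim\mathcal N_1^k$.

By Theorem 3(b), the rate $\omega_n$ is attained whenever $\mathcal N_1^{k_0}\ne0$. Such wells exist. Matching radial solutions shows that the square well $-\beta^2\mathbf 1_{\{|x|<1\}}$ has zero-energy states of angular momentum $k$ exactly when the Bessel function $J_{k+n/2-2}$ vanishes at $\beta$.

**(b)** Let $n=3$ or $4$. We use two square wells. The descriptions of $\mathcal N_j$ follow from the interlacing of Bessel zeros.

- An *s-well* has $\beta$ equal to the first positive zero of $J_{n/2-2}$. Then $\mathcal N_j=\mathcal N_j^0$, of dimension $1$.
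- A *p-well* has $\beta$ equal to the first positive zero of $J_{n/2-1}$. Then $\mathcal N_j=\mathcal N_j^1$, of dimension $n$.

In each of the next three examples, $\ell^{-1}|\tilde a|^2\to0$. So (18) and Lemma 6 give the stated limit of $F_\kappa[a]$. Throughout, $b_0\in\mathcal N^0$ and $b_1\in\mathcal N^1$.

*Exponent $8/3$.* Take one s-well and one p-well in $\mathbb R^3$. With $\kappa=s\ell^{-4/3}$ and $a=\ell^{2/3}b_0+\ell^{4/3}b_1$, the limit is
$$2\operatorname{Re}M[b_0,b_1]+cs\|b_0\|^2+s^2\|b_1\|^2,\qquad c>0.$$

*The factor $(\log\ell)^{-1/2}$.* Take one s-well and one p-well in $\mathbb R^4$. With $\kappa^2=s^2\ell^{-3}(\log\ell)^{-1/2}$ and $a=\ell^{3/2}\big((\log\ell)^{-1/4}b_0+(\log\ell)^{1/4}b_1\big)$, the limit is
$$2\operatorname{Re}M[b_0,b_1]+\tfrac32s^2\|b_0\|^2+s^2\|b_1\|^2.$$

*Exponent $5/2$.* Put four s-wells in $\mathbb R^3$ at the corners of a rectangle with sides $1$ and $L>1$, where
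$$1/L+1/\sqrt{1+L^2}=1.$$
The eigenvectors of $M^{(0)}$ are the four sign patterns that are even or odd under the symmetries of the rectangle. Checking them shows that $\ker M^{(0)}$ is spanned by $q=(1,1,-1,-1)$, with equal signs along the short sides. This vector satisfies $\sum q_j=0$ and $\sum q_iq_j|y_i-y_j|<0$.

Add a p-well at a point, at distance at least $1$ from the corners, where $\nabla\sum_j q_j|x-y_j|^{-1}\ne0$. Take
$$\kappa=s\ell^{-5/4},\qquad a=\ell^{3/4}b_0+\ell^{1/2}b_0'+\ell^{5/4}b_1,$$
with $b_0\in\ker M^{(0)}$ and $b_0'$ in its orthogonal complement in $\mathcal N^0$. Expanding the exponential in Lemma 6 to second order gives the limit
$$M[b_0']+2\operatorname{Re}M[b_0,b_1]+cs^2\|b_0\|^2+s^2\|b_1\|^2,\qquad c>0.$$

In all three examples, $b_0$ ranges over a line, and $M[b_0,\cdot]$ is a nonzero functional on $\mathcal N^1$ when $b_0\neq0$. So the limit form is nondegenerate except at one value $s_*>0$, where its index drops by one. By the principle used for Theorem 3(b), one threshold eigenvalue is asymptotic to $-\kappa^2$ with $s=s_*$. This gives the three stated laws.

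*The exponential law.* Let $n=2$. Choose a smooth $\psi>0$ equal to $1+x_2/|x|^2$ for $|x|\ge2$, and put $V=\Delta\psi/\psi\in C_c^\infty$.

For any zero-energy state $\psi'$ of $-\Delta+V$, we have $\operatorname{div}(\psi^2\nabla(\psi'/\psi))=0$ and $\nabla(\psi'/\psi)=O(|x|^{-2})$. Integration by parts shows that $\psi'/\psi$ is constant.

Hence Theorem 3(c) applies to $V$ and its mirror image, placed as in (a). The computation in (a) gives $w<0$. ∎
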